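\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\ph}{\varphi}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fam}{\mathfrak{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
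\newcommand{\Spec}{\operatorname{Spec}}

\title{Fields of moduli of families of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}
\noindent
Koll\'ar, Miyaoka, and Mori \cite{KMM} proved that complex Fano manifolds of a fixed dimension $n$ are bounded. Conjugating the equations of a variety gives an action of $\Gal(\overline{\Q}/\Q)$ on the finite set of their deformation families. Each family therefore has a \emph{field of moduli}, the number field fixed by its stabilizer, and every field of definition of a member of the family contains it.

For $n\leq 3$ the classification shows that this field is always $\Q$ (see \cite{IP}). It is $\Q$ also for the usual examples in higher dimension, such as toric varieties, flag varieties, and complete intersections in projective space. The situation for surfaces of general type is the opposite: the Galois group acts faithfully on the irreducible components of their moduli space \cite{EV}, and even on the connected components \cite{BCG,GJ}. This raises the problem of which number fields arise from Fano manifolds, and first of all whether a single number field is enough in all dimensions.

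Here we answer this last question in the negative. Recall that a Fano manifold $X$ is \emph{rigid} if $H^1(X,T_X)=0$; we refer to \cite{peters} for the relation between rigidity and fields of definition.

\begin{thm}\label{main}
Let $d_1,\dotsc,d_s$ be integers congruent to $1$ modulo $4$, with $s\geq 1$, and set $K:=\Q(\sqrt{d_1},\dotsc,\sqrt{d_s})$. There exists a rigid Fano manifold $X$, defined over $K$ and with $\rho_X=2s$, whose deformation family has field of moduli $K$.
\end{thm}

The fields in the statement are precisely the multiquadratic number fields unramified at $2$. In particular, $\Gal(\overline{\Q}/\Q)$ acts with infinite image already on the set of families of Picard number $2$.

Th.~\ref{main} also bears on the comparison with positive characteristic. In dimension $3$, the classification in characteristic $p$ follows the complex one \cite{tanaka}; see also \cite{JL} for the good reduction of Fano $3$-folds. In higher dimension we obtain the following.

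\begin{thm}\label{modp}
For every odd prime $p$ there is a deformation family $\Fam_p$ of complex Fano manifolds, of Picard number $2$, with the following properties. Let $W$ be the ring of Witt vectors of $\overline{\mathbb{F}}_p$.
\begin{enumerate}[$(a)$]
\item No member of $\Fam_p$ is defined over the fraction field of $W$, for any embedding of this field in $\C$.
\item Let $Y$ be a smooth Fano variety over $\overline{\mathbb{F}}_p$ with $H^2(Y,T_Y)=0$. Then no lifting of $Y$ to a finite extension of $W$ has its complex fiber in $\Fam_p$.
\end{enumerate}
\end{thm}

These results do not determine the Galois action completely. We do not know whether it is faithful, and our method produces no field ramified at $2$ and no non-abelian field.

We now outline the construction. Let $r$ be odd. The trace form on $V=\mathfrak{sl}_r$ has even rank, so its maximal isotropic subspaces form two spinor varieties $F^+$ and $F^-$, conjugate over $\Q(\sqrt{\pm r})$. They are isomorphic, but no isomorphism between them commutes with the action of $\PGL_r$. This is an instance of the classical fact that an irreducible orthogonal representation of even degree gives two conjugacy classes of homomorphisms to the special orthogonal group; the same fact is behind the examples on local and global conjugacy in \cite{larsen,wang}.

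To record the group action in the variety itself, we form the bundles $X^{\pm}\to\Gr(r,N)$ with fiber $F^{\pm}$ associated to the tautological bundle. Thus the Grassmannian serves as an approximation of the classifying space of $\GL_r$, as in \cite{totaro}. For large $N$ the varieties $X^+$ and $X^-$ are rigid Fano manifolds, and an isomorphism between them would give an equivariant isomorphism $F^+\to F^-$. As a family contains at most one rigid variety, $X^+$ and $X^-$ lie in different families.

The preliminary material is collected in \S\ref{prel}. We study the bundles $X^{\pm}$ in \S\ref{bundles}, and prove Th.~\ref{main} in \S\ref{products}. Th.~\ref{modp} is deduced in \S\ref{reduction}.

\subsection{Notation and terminology}\label{terminology}
\noindent
Varieties are complex, unless another field is specified. A Fano manifold is a smooth, connected, projective variety $X$ with $-K_X$ ample, and $\rho_X$ is its Picard number. The \emph{degree} of a curve $C\subset X$ is $-K_X\cdot C$. Curves are irreducible and reduced.

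Consider the equivalence relation generated by being fibers of a same smooth projective morphism, with Fano fibers, over a connected scheme of finite type over $\C$. A \emph{deformation family}, or simply a \emph{family}, is an equivalence class of Fano manifolds.

For $\sigma\in\Aut(\C)$ we write $X^{\sigma}$ for the conjugate of $X$; this induces an action of $\Aut(\C)$ on the set of families. A family $\Fam$ has \emph{field of moduli} $K\subset\C$ if its stabilizer is $\Aut(\C/K)$. In this case, if some member of $\Fam$ is defined over a subfield $L\subset\C$, then $\Aut(\C/L)$ fixes $\Fam$, and hence $K\subseteq L$.

We denote by $\Gr(r,N)$ the Grassmannian of $r$-dimensional subspaces of $\C^N$. For an odd positive integer $r$ we set $r^*:=(-1)^{(r-1)/2}r$.

\section{Preliminary results}\label{prel}
\noindent
In \S\ref{secrigid} we reduce the comparison of two families to the comparison of their rigid members. Then we describe the fibers of our bundles in \S\ref{secspinor}, and their base in \S\ref{secgrass}.

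\subsection{Rigid Fano manifolds}\label{secrigid}
\noindent
The next statement is a standard consequence of the unobstructedness of Fano manifolds.

\begin{lemma}\label{unique}
Two rigid Fano manifolds in the same family are isomorphic.
\end{lemma}
\begin{proof}
Let $X$ and $X'$ be the two manifolds. They are connected by finitely many smooth morphisms as in \S\ref{terminology}. Choose $k>0$ such that $-kK$ is very ample on all the fibers of these morphisms. By Kodaira vanishing, $h^0(-kK)$ takes the same value $a+1$ on all of them.

Let $\ma{H}$ be the open subscheme of the Hilbert scheme of $\pr^a$ parametrizing Fano manifolds $Y$ embedded by the complete linear system $|-kK_Y|$. (The condition $\ol_Y(1)\cong\ol_Y(-kK_Y)$ is open, since a line bundle on a Fano manifold is determined by its first Chern class.) For each of our morphisms, the frame bundle of the direct image of $\ol(-kK)$ is connected and maps to $\ma{H}$. Since $\PGL_{a+1}$ is connected, $X$ and $X'$ give points of the same connected component $\ma{H}_0$ of $\ma{H}$.

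Let $[Y]\in\ma{H}$. We have $H^i(Y,\ol_Y)=H^i(Y,\ol_Y(1))=0$ for $i>0$. By the Euler sequence, $H^1(Y,T_{\pr^a|Y})=0$, and the restriction $H^0(\pr^a,T_{\pr^a})\to H^0(Y,T_{\pr^a|Y})$ is surjective. Moreover
$$H^2(Y,T_Y)=H^2\bigl(Y,\Omega_Y^{\dim Y-1}(-K_Y)\bigr)=0$$
by Akizuki-Nakano vanishing. Hence $H^1(Y,\ma{N}_{Y/\pr^a})=0$, so that $\ma{H}$ is smooth and $\ma{H}_0$ is irreducible.

If $Y$ is rigid, then $H^0(\pr^a,T_{\pr^a})\to H^0(Y,\ma{N}_{Y/\pr^a})$ is surjective, and the $\PGL_{a+1}$-orbit of $[Y]$ is open. The orbits of $[X]$ and $[X']$ are thus non-empty open subsets of $\ma{H}_0$, and they must meet.
\end{proof}

\subsection{Spinor varieties}\label{secspinor}
\noindent
Let $V$ be a vector space of dimension $2m$ with a non-degenerate quadratic form, and let $\OG(V)$ be the variety of $m$-dimensional isotropic subspaces of $V$. It has two connected components $F^+$ and $F^-$. Two subspaces $U,U'$ lie in the same component if and only if $m-\dim(U\cap U')$ is even. The elements of $\SO(V)$ preserve the components, and the other elements of $\Or(V)$ exchange them.

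We will use the following classical results.

\begin{thm}[\cite{chow,bott,demazure}]\label{classical}
Assume that $m\geq 5$, and let $F$ be $F^+$ or $F^-$.
\begin{enumerate}[$(a)$]
\item $H_2(F,\Z)$ is generated by the class of a line in the spinor embedding, and lines have degree $2m-2$.
\item $\Aut(F)=\SO(V)/\{\pm 1\}$.
\item $H^0(F,T_F)=\mathfrak{so}(V)$, and $H^i(F,T_F)=0$ for $i>0$.
\item If $B=\Gr(r,N)$ with $N>2r$, then $\Aut(B)=\PGL_N$ and $H^1(B,T_B)=0$.
\end{enumerate}
\end{thm}

By $(b)$, the scheme of isomorphisms $F^+\to F^-$ is the affine variety
$$I:=\bigl(\Or(V)\smallsetminus\SO(V)\bigr)/\{\pm1\}.$$
Indeed both are torsors under $\Aut(F^+)$, and the natural map from $I$ to the scheme of isomorphisms is equivariant.

\begin{lemma}\label{nofixed}
Let $G$ be a connected algebraic group and $G\to\SO(V)$ an irreducible representation. Then the action of $G$ on $I$ by conjugation has no fixed points.
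\end{lemma}
\begin{proof}
Let $\gamma\in\Or(V)$ be an element whose class modulo $\pm 1$ is fixed. Then $g\gamma g^{-1}=\pm\gamma$ for every $g\in G$, and the sign is always $+$ because $G$ is connected. By Schur's lemma $\gamma$ is a scalar, so $\gamma=\pm1$. As $\dim V$ is even, $\gamma\in\SO(V)$.
\end{proof}

We now compute the Galois action on the components in the case that we need.

\begin{lemma}\label{disc}
Let $r\geq 3$ be odd, and let $V=\mathfrak{sl}_r$ with the bilinear form $(x,y)\mapsto\operatorname{tr}(xy)$ and its natural structure over $\Q$. An element $\sigma\in\Aut(\C)$ preserves the two components of $\OG(V)$ if it fixes $\sqrt{r^*}$, and exchanges them otherwise.
\end{lemma}
\begin{proof}
Here $m=(r^2-1)/2$. Choose an orthogonal basis $e_1,\dotsc,e_{2m}$ of $\mathfrak{sl}_r(\Q)$, set $a_i:=\operatorname{tr}(e_i^2)\in\Q^{\times}$, and choose $\lambda_i\in\C$ with $\lambda_i^2=-a_{2i-1}/a_{2i}$. The subspace $U$ spanned by the vectors $e_{2i-1}+\lambda_ie_{2i}$, for $i=1,\dotsc,m$, is isotropic, and
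$$m-\dim\bigl(U\cap\sigma(U)\bigr)=\#\{i\,|\,\sigma(\lambda_i)=-\lambda_i\}.$$
Thus $\sigma$ preserves the components if and only if it fixes $\lambda_1\cdots\lambda_m$. Up to a rational square, $(\lambda_1\cdots\lambda_m)^2$ is $(-1)^m$ times the determinant of the form.

The space $\mathfrak{sl}_r(\Q)$ is the orthogonal sum of $r(r-1)/2$ hyperbolic planes, each of determinant $-1$, and of the traceless diagonal matrices. On the latter, the Gram matrix in the basis of simple coroots is the Cartan matrix of type $A_{r-1}$, which has determinant $r$. Since $m-r(r-1)/2=(r-1)/2$, we conclude that $(\lambda_1\cdots\lambda_m)^2$ equals $r^*$ up to a rational square.
\end{proof}

\subsection{Associated bundles on Grassmannians}\label{secgrass}
\noindent
Let $B=\Gr(r,N)$ with $N\geq r+2$. Set $M:=\Hom(\C^r,\C^N)$, and let $M_0\subset M$ be the open subset of injective maps. Its complement has codimension $N-r+1\geq 3$. The morphism $\eta\colon M_0\to B$ which sends a map to its image is a principal $\GL_r$-bundle, the frame bundle of the tautological subbundle $\ma{S}$.

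Given a variety $Z$ with an action of $\PGL_r$, we write
$$Z_B:=(M_0\times Z)/\GL_r\longrightarrow B$$
for the associated bundle.

\begin{lemma}\label{stiefel}
In the setting above, the following holds.
\begin{enumerate}[$(a)$]
\item If $Z$ is an affine $\PGL_r$-variety, then every $\GL_r$-equivariant morphism $z\colon M_0\to Z$ is constant, and its image is a fixed point.
\item If $E$ is a finite-dimensional representation of $\PGL_r$, then $H^1(B,E_B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Z$ is affine and $M\smallsetminus M_0$ has codimension at least $2$, the morphism $z$ extends to $M$. Scalar matrices act trivially on $Z$, so $z(tx)=z(x)$ for every $t\in\C^{\times}$ and $x\in M$. Letting $t$ tend to $0$ we get $z(x)=z(0)$. This point is fixed by equivariance, which proves $(a)$.

As $M\smallsetminus M_0$ has codimension at least $3$ in the affine space $M$, we have
$$H^1(M_0,\ol_{M_0})\cong H^2_{M\smallsetminus M_0}(M,\ol_M)=0.$$
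The morphism $\eta$ is affine, and $\ol_B$ is a direct summand of $\eta_*\ol_{M_0}$ because $\GL_r$ is reductive. Hence $H^1(B,E_B)$ injects in $H^1(M_0,\eta^*E_B)=H^1(M_0,\ol_{M_0})\otimes E=0$.
\end{proof}

\section{Spinor bundles over Grassmannians}\label{bundles}
\noindent
The purpose of this section is to construct a pair of conjugate, rigid Fano manifolds, and to show that they are not isomorphic as bundles.

\begin{construction}\label{constr}
Let $r\geq 5$ be odd. Set $m:=(r^2-1)/2\geq 12$, and let $N$ be an integer with
$$N\geq m^2+m.$$
Let $B=\Gr(r,N)$, and let $V=\mathfrak{sl}_r$ with the trace form. The adjoint representation $\PGL_r\to\SO(V)$ is irreducible, and makes $\PGL_r$ act on both components $F^{\pm}$ of $\OG(V)$. We define
$$X^{\pm}=X^{\pm}(r,N):=(F^{\pm})_B,\qquad \pi^{\pm}\colon X^{\pm}\longrightarrow B.$$

The vector bundle $\ma{V}:=V_B$ is the bundle of traceless endomorphisms of $\ma{S}$. The varieties $X^+$ and $X^-$ are the two connected components of the scheme $\OG(\ma{V})$ of maximal isotropic subspaces in the fibers of $\ma{V}$. They are smooth and projective, of dimension $r(N-r)+m(m-1)/2$.
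\end{construction}

\begin{lemma}\label{conjugate}
The varieties $X^+$ and $X^-$ are defined over $\Q(\sqrt{r^*})$. If $\sigma\in\Aut(\C)$ does not fix $\sqrt{r^*}$, then $(X^+)^{\sigma}\cong X^-$.
\end{lemma}
\begin{proof}
The morphism $\OG(\ma{V})\to B$ is defined over $\Q$, and its fiber over the coordinate subspace $\Q^r\subset\Q^N$ is $\OG(V)$, with the rational structure of Lemma \ref{disc}. Each component of $\OG(\ma{V})$ contains exactly one component of this fiber. Therefore $\Aut(\C)$ permutes $X^+,X^-$ as it permutes $F^+,F^-$, and we apply Lemma \ref{disc}.
\end{proof}

\begin{proposition}\label{fano}
Let $\pi\colon X\to B$ be one of the two bundles of Construction \ref{constr}. Then:
\begin{enumerate}[$(a)$]
\item $X$ is a Fano manifold with $\rho_X=2$;
\item every curve of $X$ not contracted by $\pi$ has degree at least $N-m(m-1)$;
\item $X$ is rigid.
\end{enumerate}
\end{proposition}
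\begin{proof}
Let $\ma{U}\subset\pi^*\ma{V}$ be the tautological isotropic subbundle, of rank $m$. Set $\Lambda:=c_1(\ma{U}^{\vee})$ and $H:=\pi^*c_1(\ol_B(1))$, where $\ol_B(1)=\det\ma{S}^{\vee}$. The class $\Lambda$ is $\pi$-ample. We have $T_{X/B}\cong\wedge^2\ma{U}^{\vee}$ and $\det T_B\cong\ol_B(N)$, hence
\begin{equation*}\tag{$*$}
-K_X=(m-1)\Lambda+NH=(m-1)(\Lambda+mH)+\bigl(N-m(m-1)\bigr)H.
\end{equation*}

The bundles $\ma{S}^{\vee}$ and $\ma{S}(1)\cong\wedge^{r-1}\ma{S}^{\vee}$ are globally generated. So is $\ma{V}(1)$, which is a direct summand of $\ma{S}^{\vee}\otimes\ma{S}(1)$. The trace form gives a surjection $\pi^*\ma{V}\to\ma{U}^{\vee}$, so $\ma{U}^{\vee}(H)$ is globally generated, and its determinant $\Lambda+mH$ is base point free.

Since $N-m(m-1)>0$, formula $(*)$ shows that $-K_X$ is base point free. It is positive on curves contracted by $\pi$, because $\Lambda$ is $\pi$-ample. On any other curve $C$ we have $H\cdot C\geq 1$, hence $-K_X\cdot C\geq N-m(m-1)$. This gives $(b)$ and the ampleness of $-K_X$. The base and the fiber of $\pi$ are simply connected with $b_2=1$, so $b_2(X)\leq 2$. As $H$ and $\Lambda$ are independent, we get $(a)$.

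For $(c)$, consider the sequence
$$0\longrightarrow T_{X/B}\longrightarrow T_X\longrightarrow\pi^*T_B\longrightarrow 0.$$
The fibers of $\pi$ are Fano, so $R\pi_*\ol_X=\ol_B$, and $H^1(X,\pi^*T_B)=H^1(B,T_B)=0$ by Th.~\ref{classical}$(d)$. By Th.~\ref{classical}$(c)$ we have $R\pi_*T_{X/B}=\mathfrak{so}(V)_B$. Thus $H^1(X,T_{X/B})=0$ by Lemma \ref{stiefel}$(b)$, and $H^1(X,T_X)=0$.
\end{proof}

\begin{proposition}\label{overB}
There is no isomorphism $\ph\colon X^+\to X^-$ such that $\pi^-\circ\ph=\pi^+$.
\end{proposition}
\begin{proof}
Suppose that $\ph$ exists. Its pull-back by $\eta\colon M_0\to B$ is a $\GL_r$-equivariant isomorphism $M_0\times F^+\to M_0\times F^-$ over $M_0$. This corresponds to a morphism $z\colon M_0\to I$ to the scheme of isomorphisms $F^+\to F^-$, and equivariance means that
$$z(gx)=g\,z(x)\,g^{-1}\qquad\text{for every }g\in\GL_r,\ x\in M_0.$$
The variety $I$ is affine, so it has a $\PGL_r$-fixed point by Lemma \ref{stiefel}$(a)$. This contradicts Lemma \ref{nofixed}.
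\end{proof}

\section{Products and fields of moduli}\label{products}
\noindent
We now show that the bundle structure can be recovered from the curves of low degree. We do this directly for products, since they are needed for Th.~\ref{main}.

\begin{proposition}\label{distinct}
Let $5\leq r_1<\cdots<r_s$ be odd integers. Set $m_i:=(r_i^2-1)/2$ and $N:=m_s^2+m_s$. For $\varepsilon=(\varepsilon_1,\dotsc,\varepsilon_s)\in\{+,-\}^s$, define
$$X_{\varepsilon}:=X^{\varepsilon_1}(r_1,N)\times\cdots\times X^{\varepsilon_s}(r_s,N).$$
The varieties $X_{\varepsilon}$ are rigid Fano manifolds of Picard number $2s$, and they belong to $2^s$ distinct families.
\end{proposition}
\begin{proof}
The first assertion follows from Prop.~\ref{fano} and the K\"unneth formula. By Lemma \ref{unique}, it remains to show that if $\ph\colon X_{\varepsilon}\to X_{\varepsilon'}$ is an isomorphism, then $\varepsilon=\varepsilon'$.

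Set $X_i^{\pm}:=X^{\pm}(r_i,N)$, $B_i:=\Gr(r_i,N)$, and $B:=B_1\times\cdots\times B_s$. Let $\pi\colon X_{\varepsilon}\to B$ and $\pi'\colon X_{\varepsilon'}\to B$ be the projections.

A fiber of $\pi$ is a product of $s$ spinor varieties. Let $\ell_i$ be the numerical class in $X_{\varepsilon}$ of a line in the $i$th factor; it does not depend on the fiber. By Th.~\ref{classical}$(a)$, $\ell_i$ has degree $2m_i-2$, and the class of every curve contracted by $\pi$ is a combination of $\ell_1,\dotsc,\ell_s$ with coefficients in $\Z_{\geq 0}$. Projecting to the factors $X_i^{\varepsilon_i}$, we see that the $\ell_i$ are linearly independent. We define $\ell_i'$ in $X_{\varepsilon'}$ in the same way.

By Prop.~\ref{fano}$(b)$, a curve not contracted by $\pi$ has degree at least
$$N-m_s(m_s-1)=2m_s.$$
Hence the convex cone generated by $\ell_1,\dotsc,\ell_s$ is also the cone generated by all curves of degree smaller than $2m_s$. It follows that $\ph_*$ maps it onto the cone generated by $\ell_1',\dotsc,\ell_s'$, edge to edge. The minimal degree of a curve with class on the $i$th edge is $2m_i-2$, and these numbers are distinct. Therefore $\ph_*\ell_i=\ell_i'$ for every $i$.

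In particular, $\pi$ and $\pi'\circ\ph$ contract the same curves. Both have connected fibers and normal target, so there is $\psi\in\Aut(B)$ such that $\pi'\circ\ph=\psi\circ\pi$. The automorphism $\psi$ permutes the edges of the nef cone of $B$, which correspond to the projections $B\to B_i$. The dimensions $r_i(N-r_i)$ are distinct, because $N>2r_s$. Hence $\psi$ preserves each edge, and $\psi=\psi_1\times\cdots\times\psi_s$ with $\psi_i\in\Aut(B_i)$.

By Th.~\ref{classical}$(d)$, $\psi_i$ comes from an element of $\GL_N$. This group acts on the frame bundle of the tautological bundle of $B_i$, commuting with $\GL_{r_i}$, so $\psi_i$ lifts to an automorphism of $X_i^{+}$ and to one of $X_i^-$. After composing $\ph$ with an automorphism of $X_{\varepsilon'}$, we may therefore suppose that $\psi$ is the identity.

Now fix $i$. The projection $X_{\varepsilon}\to X_i^{\varepsilon_i}\times\prod_{j\neq i}B_j$ contracts exactly the curves whose class is a combination of the $\ell_j$ with $j\neq i$, and likewise for $X_{\varepsilon'}$. Thus $\ph$ descends to an isomorphism
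$$X_i^{\varepsilon_i}\times\prod_{j\neq i}B_j\longrightarrow X_i^{\varepsilon_i'}\times\prod_{j\neq i}B_j$$
over $B$. Restricting it over a point of $\prod_{j\neq i}B_j$, we obtain an isomorphism $X_i^{\varepsilon_i}\to X_i^{\varepsilon_i'}$ over $B_i$. Then $\varepsilon_i=\varepsilon_i'$ by Prop.~\ref{overB}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Choose odd positive integers $k_i$ such that the numbers $r_i:=|d_i|k_i^2$ satisfy $5\leq r_1<\cdots<r_s$. Since $d_i\equiv 1\pmod 4$, we have $r_i\equiv 1\pmod 4$ if $d_i>0$, and $r_i\equiv 3\pmod 4$ if $d_i<0$. In both cases $r_i^*=d_ik_i^2$.

With the notation of Prop.~\ref{distinct}, set $X:=X_{(+,\dotsc,+)}$. This is a rigid Fano manifold with $\rho_X=2s$, and it is defined over $K$ by Lemma \ref{conjugate}.

Let $\sigma\in\Aut(\C)$, and define $\varepsilon\in\{+,-\}^s$ by $\sigma(\sqrt{d_i})=\varepsilon_i\sqrt{d_i}$. Lemma \ref{conjugate} gives $X^{\sigma}\cong X_{\varepsilon}$. By Prop.~\ref{distinct}, this variety is in the family of $X$ if and only if $\varepsilon=(+,\dotsc,+)$, that is, if and only if $\sigma\in\Aut(\C/K)$.
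\end{proof}

\begin{example}
Take $s=1$ and $r_1=5$, so that $m_1=12$ and $N=156$. We get two rigid Fano manifolds of dimension $821$ and Picard number $2$, conjugate over $\Q(\sqrt{5})$. Neither of them can be deformed, through Fano manifolds, to a variety defined over $\Q$. We have made no attempt to minimize the dimension.
\end{example}

\section{Reduction modulo $p$}\label{reduction}
\noindent
Let $p$ be an odd prime. Then $p^*\equiv 1\pmod 4$, so Th.~\ref{main} gives a family $\Fam_p$ of Picard number $2$ with field of moduli $\Q(\sqrt{p^*})$. We check that it satisfies Th.~\ref{modp}.

By a lifting of $Y$ to a finite extension of $W$ we mean a smooth projective scheme $\ma{Y}$, with special fiber $Y$, over the ring of integers $R$ of a finite extension of $L:=W[1/p]$. Its complex fiber is taken with respect to an arbitrary embedding $R\hookrightarrow\C$.

\begin{proof}[Proof of Th.~\ref{modp}]
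The prime $p$ is a uniformizer of $W$, so $p^*$ is not a square in $L$. On the other hand, a field of definition of a member of $\Fam_p$ contains $\sqrt{p^*}$ (see \S\ref{terminology}). This proves $(a)$.

We show $(b)$. Since $H^2(Y,T_Y)=0$, the versal formal deformation of $Y$ over $W$ has base $A=W[[t_1,\dotsc,t_h]]$ for some $h\geq 0$. The relative anticanonical bundle lifts an ample bundle of $Y$. By Grothendieck's existence theorem, the formal deformation comes from a smooth projective morphism $\ma{Z}\to\Spec A$, and its fibers are Fano.

Let $\ma{Y}$ be a lifting over $R\subset\C$. By versality and the existence theorem, $\ma{Y}$ is the pull-back of $\ma{Z}$ by a homomorphism of $W$-algebras $\alpha\colon A\to R$. Let $\alpha_0\colon A\to W$ be the homomorphism sending every $t_i$ to $0$, and let $\ma{Y}_0$ be the corresponding lifting over $W$.

The restriction of $\ma{Z}$ to $\Spec A[1/p]$ descends to a smooth projective morphism, with Fano fibers, over $T=\Spec A'$, where $A'\subset A[1/p]$ is a finitely generated $L$-subalgebra. The scheme $T$ is integral and has an $L$-point, given by $\alpha_0$. Hence it is geometrically connected.

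The homomorphisms $\alpha$ and $\alpha_0$ define two points of the connected scheme $T\times_{\Spec L}\Spec\C$, and the fibers over them are the complex fibers of $\ma{Y}$ and $\ma{Y}_0$. These two Fano manifolds are therefore in the same family. The second one is defined over $L$, so this family is not $\Fam_p$, by $(a)$.
\end{proof}

\end{document}
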